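\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\DeclareMathOperator{\col}{col}
\newcommand{\diag}{\mathop{\triangle}\nolimits}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cK}{\mathcal K}

\title{A short proof of Galvin's conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
If the pairs from an uncountable set of reals are coloured with finitely many colours, then some subset homeomorphic to $\mathbb Q$ has at most two colours. We give a short proof of this theorem in ZFC. Earlier proofs use large cardinals and infinite games, or Galvin--Hajnal ranks and an operator on ideals from PCF theory. We replace these tools by the minimisation of a natural number inside one countable elementary submodel. The argument also applies to regular spaces that have a point-countable base and are not left-separated.
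\end{abstract}

\maketitle

\section{Introduction}

We prove the following theorem in ZFC.

\begin{theorem}\label{main}
Let $X\subseteq\mathbb R$ be uncountable, let $l<\omega$, and let $c:[X]^2\to l$. There is a set $Y\subseteq X$ homeomorphic to $\mathbb Q$ such that $c$ takes at most two values on $[Y]^2$.
\end{theorem}

\subsection*{Previous results}
Galvin conjectured this for $X=\mathbb R$ in 1970. Two colours cannot be reduced to one (Sierpi\'nski \cite{S33}), and $X$ cannot be countable (Baumgartner \cite{B}). Shelah \cite{Sh} proved that a stronger statement for $X=\mathbb R$ is consistent, relative to large cardinals. We know of three earlier proofs of the statement of Theorem~\ref{main}.

Raghavan and Todor\v cevi\'c \cite{RT} proved it from a Woodin cardinal or a strongly compact cardinal, using a game on the stationary tower. Eisworth \cite{E} used a game on weakly precipitous families of ideals. His Main Theorem assumes a Ramsey cardinal or, more generally, a generic elementary embedding with critical point $\omega_1$ that is well-founded out to the image of $\beth_2(\omega_1)^+$. Inamdar \cite{I} then proved the theorem in ZFC. He replaced the games by an argument using well-founded trees, variants of the Galvin--Hajnal rank, and an operator on ideals from Shelah's PCF theory.

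\subsection*{What is new}
Our contribution is a simpler ZFC proof. The difficult step in all three earlier proofs is to find a \emph{winner}: a point that is the limit of a sequence of large sets, suitably joined to that point and to each other. In \cite{E}, for example, one builds a decreasing sequence of large sets and then needs a point in their intersection. This step is what the games and the ranks are for.

We choose the point first. It is $\delta=M\cap\omega_1$, for a countable elementary submodel $M$. We minimise the number of colours between two large sets $A,B\in M$, subject to $\delta\in A$. Then we declare small every set that would allow a colour to be lost. By minimality, no such set in $M$ contains $\delta$, so these sets generate a proper normal ideal and the step can be repeated with the same $\delta$. This is Lemma~\ref{split}. It needs no large cardinals, forcing, games or ranks.

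The surrounding strategy comes from the earlier papers. Our linked filters and centres are unordered versions of the saturated pairs and winners of \cite{RT}. Letting the normal filter vary is an idea of \cite{E} and \cite{I}, and Lemma~\ref{large} is the normality argument of \cite[\S4]{E}. Section~\ref{build} is the construction of \cite{RT}, shortened by removing its tree and lexicographic order.

No result of these papers is assumed. Besides basic facts about clubs and elementary submodels \cite{J}, the proof of Theorem~\ref{main} uses only Sierpi\'nski's theorem \cite{S20} that \emph{a nonempty countable metrisable space without isolated points is homeomorphic to $\mathbb Q$}. The proof occupies Sections \ref{prelim}--\ref{build}. Section~\ref{general} extends it to the general topological theorem of \cite{RT,I}.

\section{Standard preliminaries}\label{prelim}

Shrink $X$ to size $\aleph_1$ and identify it with $\omega_1$. The symbol $<$ and the word ``club'' refer to the ordinals. Neighbourhoods refer to the topology inherited from $\mathbb R$, for which we fix a countable base $\cB$.

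A \emph{filter} always means a proper normal filter on $\omega_1$. Thus it contains all clubs and is closed under diagonal intersections
\[
\diag_\xi A_\xi=\{\alpha:\alpha\in A_\xi\text{ for all }\xi<\alpha\},
\]
and hence under countable intersections. The club filter is an example. A set is \emph{$F$-positive} if its complement is not in $F$, and $F^+$ is the family of such sets. Positive sets are unbounded. If $F\subseteq G$, then $G^+\subseteq F^+$. For $B\in F^+$, the family
\[
F[B]=\{Z\subseteq\omega_1: Z\supseteq B\cap C\text{ for some }C\in F\}
\]
is a filter extending $F$, and $E$ is $F[B]$-positive exactly when $E\cap B\in F^+$.

Fix a sufficiently large regular $\theta$. A \emph{model} is a countable $M\prec H(\theta)$ with $c,\cB\in M$. Given a model $M$, put $\delta=M\cap\omega_1$. Call a family $\cA$ of subsets of $\omega_1$ \emph{good} (for $M$) if
\[
\cA\in M\qquad\text{and}\qquad \delta\in A\ \text{ for every }A\in\cA\cap M.
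\]
Taking complements, we see that
\begin{equation}\label{pos}
\text{if $F$ is a good filter and $\delta\in A\in M\cap\mathcal P(\omega_1)$, then $A\in F^+$.}
\end{equation}
The next lemma is standard (compare \cite{Bu,Fo}). We include its proof.

\begin{lemma}\label{std}
\textup{(a)} Every filter is good for some model.

\textup{(b)} For any model, every nonempty good family is contained in a good filter.
\end{lemma}

\begin{proof}
(a) Given $F$, take a continuous increasing chain $(M_\xi)_{\xi<\omega_1}$ of models with $F\in M_0$ and $\xi\subseteq M_\xi$. Each set $A_\xi=\bigcap(F\cap M_\xi)$ is in $F$. So there is a limit ordinal $\delta\in\diag_\xi A_\xi$ with $M_\delta\cap\omega_1=\delta$. Then $F$ is good for $M_\delta=\bigcup_{\xi<\delta}M_\xi$.

(b) Given $\cA$, let $F$ consist of the supersets of the sets $C\cap\diag_\xi A_\xi$, where $C$ is club and every $A_\xi$ is in $\cA$. Then $F\in M$, and $F$ contains all members of $\cA$ and all clubs. If $\pi:\omega_1\times\omega_1\to\omega_1$ is a bijection, then $\diag_\eta\diag_\xi A_{\eta,\xi}$ and $\diag_\zeta A_{\pi^{-1}(\zeta)}$ agree on the club of ordinals closed under $\pi$. Since a diagonal intersection of clubs is club, $F$ is closed under diagonal intersections. It is also closed under intersection with a club, and hence under finite intersections.

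If $Z\in F\cap M$, we can choose witnesses $C$ and $(A_\xi)$ for $Z$ in $M$. Then $\delta\in C$. For $\xi<\delta$ we have $A_\xi\in\cA\cap M$, so $\delta\in A_\xi$. Hence $\delta\in Z$. Thus $F$ is good, and in particular $\emptyset\notin F$.
\end{proof}

\section{Finding centres}\label{centres}

The letter $K$ always denotes a set of at most two colours. For $a\in\omega_1$ and $A,B\subseteq\omega_1$, put
\[
N_K(a)=\{b>a: c(a,b)\in K\},\qquad
\col(A,B)=\{c(a,b):a\in A,\ b\in B,\ a<b\}.
\]

\begin{definition}
Filters $F$ and $G$ are \emph{$K$-linked} if both $\col(A,B)$ and $\col(B,A)$ meet $K$ whenever $A\in F^+$ and $B\in G^+$.
\end{definition}

This relation is symmetric, and it is preserved when either filter is extended. For an indexed family of filters, ``pairwise $K$-linked'' refers to pairs of distinct indices.

\begin{lemma}\label{large}
If $F$ and $G$ are $K$-linked, then $\{a:N_K(a)\in G^+\}\in F$.
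\end{lemma}

\begin{proof}
Otherwise $A=\{a:N_K(a)\notin G^+\}$ is $F$-positive. The set
\[
B=\{b: b\notin N_K(a)\text{ for all $a\in A$ with $a<b$}\}
\]
is a diagonal intersection of members of $G$, so $B\in G$. But $\col(A,B)$ misses $K$.
\end{proof}

The following lemma is the main step.

\begin{lemma}\label{split}
Let $M$ be a model, $F$ a good filter, and $U\in M$ a subset of $\omega_1$ containing $\delta$. There are $K$, a good filter $F'\supseteq F$, and a filter $G\supseteq F$ such that $F'$ and $G$ are $K$-linked and $U\cap N_K(\delta)\in G$.
\end{lemma}

\begin{proof}
Consider the pairs $(A,B)\in M$ of subsets of $\omega_1$ such that
\[
\delta\in A,\qquad B\subseteq U,\qquad B\in F^+.
\]
By \eqref{pos}, $(U,U)$ is such a pair. Choose one that minimises
\[
|\col(A,B)|+|\col(B,A)|.
\]
Both $A$ and $B$ are $F$-positive, hence unbounded. So we can pick $i\in\col(A,B)$ and $j\in\col(B,A)$. Let $K=\{i,j\}$.

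Call a set $D\subseteq\omega_1$ \emph{bad} if there is an $F$-positive $B'\subseteq B$ with $i\notin\col(D,B')$ or $j\notin\col(B',D)$. All parameters of this definition lie in $M$. No bad set $D\in M$ contains $\delta$. Otherwise we could take $B'\in M$ by elementarity, and the pair $(A\cap D,B')$ would contradict minimality. Therefore the family
\[
F\cup\{\omega_1\setminus D: D\text{ is bad}\}
\]
is good. By Lemma~\ref{std}(b), it is contained in a good filter $F'$.

No $F'$-positive set is bad, so $F'$ and $F[B]$ are $K$-linked. By Lemma~\ref{large}, the set $\{a:B\cap N_K(a)\in F^+\}$ belongs to $F'$. It also belongs to $M$, so it contains $\delta$. Hence $G=F[B\cap N_K(\delta)]$ is a filter. It contains $U\cap N_K(\delta)$, and it is $K$-linked to $F'$ because it extends $F[B]$.
\end{proof}

\begin{definition}
A point $x$ is a \emph{$K$-centre} for a filter $F$ if there are pairwise $K$-linked filters $G_n\supseteq F$ $(n<\omega)$, each containing $N_K(x)$, such that every neighbourhood of $x$ belongs to $G_n$ for all but finitely many $n$. Let $W_K(F)$ be the set of $K$-centres for $F$.
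\end{definition}

\begin{lemma}\label{centre}
There are $K$ and a filter $F_*$ such that $W_K(F)\in F^+$ for every filter $F\supseteq F_*$.
\end{lemma}

\begin{proof}
For a filter $F$, let $\cK(F)=\{K:W_K(F)\in F^+\}$. We first show that $\cK(F)\neq\emptyset$.

Take a model $M$ for which $F$ is good. Since $\cB\subseteq M$, the point $\delta$ has a neighbourhood base $U_0\supseteq U_1\supseteq\cdots$ with each $U_n\in M$. Put $F_0=F$. Recursively apply Lemma~\ref{split} to $F_n$ and $U_n$. This gives $K_n$, a good filter $F_{n+1}\supseteq F_n$, and a filter $G_n\supseteq F_n$ such that
\[
F_{n+1}\text{ and }G_n\text{ are $K_n$-linked},\qquad U_n\cap N_{K_n}(\delta)\in G_n.
\]
For $m>n$ we have $G_m\supseteq F_{n+1}$, so $G_m$ and $G_n$ are $K_n$-linked. Some $K$ equals $K_n$ for infinitely many $n$, and the corresponding $G_n$ witness that $\delta\in W_K(F)$. The set $W_K(F)$ is definable from $K,F,c,\cB$, so it lies in $M$. By \eqref{pos}, $K\in\cK(F)$.

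If $F\subseteq G$, then $W_K(G)\subseteq W_K(F)$ for every $K$, and $G^+\subseteq F^+$. So $\cK(G)\subseteq\cK(F)$. Choose $F_*$ for which the finite set $\cK(F_*)$ has least size. Then $\cK(F)=\cK(F_*)$ for every $F\supseteq F_*$, and any $K\in\cK(F_*)$ will do.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{build}

Fix $K$ and $F_*$ as in Lemma~\ref{centre}. A \emph{stage} consists of a finite set $P$ of points and a countable family $(G_t)_{t\in T}$ of pairwise $K$-linked filters extending $F_*$, such that for every $y\in P$:
\begin{enumerate}
\item[(i)] $N_K(y)\in G_t$ for all $t\in T$;
\item[(ii)] every neighbourhood of $y$ belongs to $G_t$ for infinitely many $t\in T$.
\end{enumerate}

\smallskip\noindent\emph{Adding a point.}
Given a stage, an index $t\in T$ and a set $U\in G_t$, we can add a point of $U$ to $P$ as follows. By (i), Lemma~\ref{large} and countable completeness, the set
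\[
U\ \cap\ \bigcap_{y\in P}N_K(y)\ \cap\ \bigcap_{s\in T\setminus\{t\}}\{x:N_K(x)\in G_s^+\}
\]
belongs to $G_t$. So it contains a $K$-centre $x$ for $G_t$, witnessed by filters $H_n\supseteq G_t$ $(n<\omega)$. We have $x\notin P$, since $y\notin N_K(y)$ for all $y$. The new stage consists of $P\cup\{x\}$ and the filters
\[
G_s[N_K(x)]\quad(s\in T\setminus\{t\}),\qquad\qquad H_n\quad(n<\omega).
\]
The $H_n$ are pairwise $K$-linked by their choice. Any other two of the new filters extend old filters with distinct indices, so they are $K$-linked too. Each new filter extends an old one and contains $N_K(x)$, so it extends $F_*$ and satisfies (i). Condition (ii) holds at $x$ by the choice of the $H_n$. It still holds at the old points, because only one index was removed and the other filters were extended.

\smallskip\noindent\emph{The construction.}
Start with $P=\emptyset$ and the single filter $F_*$, and add a point. Then proceed in rounds $n=1,2,\dots$. In round $n$, for each of the finitely many points $y$ present at the start of the round, add a new point within distance $1/n$ of $y$ in $\mathbb R$. This is possible by (ii).

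Let $Y$ be the set of all points added. Each point lies in $N_K(y)$ for every point $y$ added before it, so $c$ maps $[Y]^2$ into $K$. The set $Y$ is countable and nonempty, and it has no isolated points. By Sierpi\'nski's theorem it is homeomorphic to $\mathbb Q$. \qed

\section{General spaces}\label{general}

This section is not needed for Theorem~\ref{main}. Regular spaces are assumed Hausdorff. A base is \emph{point-countable} if each point lies in only countably many of its members. A space is \emph{left-separated} if it has a well-ordering whose initial segments are all closed. The following theorem was proved from large cardinals in \cite{RT} and in ZFC in \cite[Theorem~D]{I}.

\begin{theorem}
Let $X$ be a regular space that has a point-countable base $\cB$ and is not left-separated. For every $c:[X]^2\to l$ with $l<\omega$, there is $Y\subseteq X$ homeomorphic to $\mathbb Q$ such that $c$ takes at most two values on $[Y]^2$.
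\end{theorem}

\begin{proof}
As in \cite{RT}, we start from Fleissner's theorem \cite{Fl}: for such a space, the set $\Omega$ of countable non-closed subsets of $X$ is stationary in $[X]^{\le\omega}$. For each $a\in\Omega$ choose $p(a)\in\overline a\setminus a$.

We repeat the proof above with $\Omega$ in place of $\omega_1$, giving $\Omega$ the topology with base $\{p^{-1}[U]:U\in\cB\}$. A filter is now a proper filter on $\Omega$ that contains the traces of all clubs and is closed under the diagonal intersections
\[
\diag_{x\in X}A_x=\{a\in\Omega:a\in A_x\text{ for all }x\in a\}.
\]
The club filter restricted to $\Omega$ is one, and all such filters are countably complete. Read $a<b$ as $p(a)\in b$, and $c(a,b)$ as $c(p(a),p(b))$. Note that $a<b$ implies $p(a)\ne p(b)$. A model is a countable $M\prec H(\theta)$ containing $X,\cB,c,p$ such that $\delta=M\cap X$ belongs to $\Omega$. Four points need checking.

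\emph{Lemma~\ref{std}.} For (a), fix Skolem functions for $H(\theta)$, and let $M_a$ be the hull of $a\cup\{X,\cB,c,p,F\}$. Then $M_a$ is the union of the $M_e$ for finite $e\subseteq a$, and $M_a\cap X=a$ for club many $a$. For finite $e\subseteq X$, let $A_e=\bigcap(F\cap M_e)\in F$. Reindex these sets by a bijection $[X]^{<\omega}\to X$. Club many $a$ are closed under this bijection, so normality gives $\delta\in\Omega$ with $M_\delta\cap X=\delta$ and $\delta\in A_e$ for all finite $e\subseteq\delta$. Then $F$ is good for $M_\delta$. The proof of (b) is unchanged, using indices in $X$ and a bijection $X\times X\to X$.

\emph{Lemma~\ref{large}.} The set $N_K(a)$ depends only on $p(a)$. So the set $B$ in that proof is again a diagonal intersection of members of $G$.

\emph{Lemma~\ref{split}.} We need $\col(A,B)\neq\emptyset$ for positive sets $A,B$. This holds because $\{b:p(a)\in b\}$ is club for each $a$.

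\emph{Lemma~\ref{centre}.} We need a countable neighbourhood base at $\delta$ whose members lie in $M$. Suppose $p(\delta)\in U\in\cB$. Then $U$ contains some $y\in\delta\subseteq M$. The countable set $\{V\in\cB:y\in V\}$ is an element, and hence a subset, of $M$. So $U\in M$ and $p^{-1}[U]\in M$. There are only countably many such $U$.

Now run the construction of Section~\ref{build}. In round $n$, use the $n$th member of a fixed decreasing neighbourhood base at $y$ in place of the ball of radius $1/n$. This gives a countable $Y'\subseteq\Omega$ in which each point lies in $N_K(y)$ for all earlier $y$. Hence $p$ is injective on $Y'$, and the pairs from $Y=p[Y']$ have colours in $K$. The space $Y$ is nonempty and has no isolated points. It is countable and first countable, hence second countable. Being regular, it is metrisable by Urysohn's theorem. So $Y$ is homeomorphic to $\mathbb Q$.
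\end{proof}

\end{document}
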